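# QCD Sum Rules for Weak Decays of Doubly-Heavy Baryons at Next-to-Leading Order in the Heavy-Quark Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the radiative corrections to the sum rules for doubly-heavy to singly-heavy baryon transitions in the heavy-quark limit. The leading form factors factorize into a hard coefficient, the diquark wave function and one of two static constants. The wave function resums the Coulomb exchanges and drops out of the semileptonic widths. We obtain the three-point function for the two constants in closed form, with the $O(\alpha_s)$ corrections to the perturbative and quark condensate terms and the leading terms of dimension four to six. The resulting sum rule contains no heavy quark mass, and the widths require no extrapolation in $q^2$. Estimates are given for $\Xi_{bb}$ decays.

## I. Introduction

Since the LHCb observation of $\Xi_{cc}^{++}$ [1], the weak decays of doubly-heavy baryons have been studied with quark models [2], heavy quark spin symmetry [3] and light-cone sum rules [4].

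Shi, Wang and Zhao [5] calculated the transitions to singly-heavy baryons with three-point QCD sum rules. They worked at leading order in $\alpha_s$, up to dimension five, and extrapolated in $q^2$. Their largest error comes from the heavy quark mass, and they identified radiative corrections as the missing ingredient. Later analyses have added condensates, more general currents and spin-3/2 final states [6–8]. To our knowledge, none contains the $O(\alpha_s)$ corrections to these three-point functions. Coulomb effects had been considered earlier in non-relativistic sum rules, reviewed in Ref. [9].

For heavy quarks the radiative corrections are essential. Gluon exchange within the heavy pair is of relative order $\alpha_s/v\sim1$, where $v$ is the relative velocity, and must be summed to all orders. In this work we sum these exchanges and calculate the remaining $O(\alpha_s)$ terms. The results are:

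- a factorization formula for the leading form factors at next-to-leading order (NLO), Eq. (3);
- the NLO three-point function, Eqs. (12), (18) and (19), and its sum rule, Eq. (22);
- a formula for the total widths that is independent of the diquark wave function, Eq. (25).

The factorization extends the tree-level argument of Jenkins, Luke, Manohar and Savage for $B_c$ decays [10] (see also Ref. [11]), using heavy diquark symmetry [12,13]. For $B_c$ the soft factor is a decay constant. For baryons it is a new matrix element, which we have to calculate.

The price is that terms suppressed by the heavy mass are dropped. These are large for charm, so we give numbers only for $\Xi_{bb}$ and do not supersede the finite-mass charm results of Refs. [5–8].

Sec. II contains the derivations, Sec. III the numerical results and Sec. IV the decay widths. Sec. V concludes.

## II. Transition Form Factors in QCD Sum Rules

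### A. Form factors

Consider ${\cal B}_1(Q_1Q_2q_3)\to{\cal B}_2(q'Q_2q_3)$, induced by $V^\mu=\bar q'\gamma^\mu Q_1$ and $A^\mu=\bar q'\gamma^\mu\gamma_5Q_1$. The initial heavy pair has spin 1. The final light pair has spin $j=0$ (anti-triplet) or $j=1$ (sextet). Light quark masses are neglected.

For spin-1/2 final states we use the form factors $f_i,g_i$ of Ref. [5], with $\Delta=M_1-M_2$, in the combinations

$$
f_0=f_1+\frac{q^2f_3}{M_1\Delta},\qquad g_+=g_1+\frac{q^2g_2}{M_1\Delta},\qquad g_\perp=g_1+\frac{\Delta}{M_1}g_2 . \tag{1}
$$

The heavy masses $m_1\sim m_2\sim m$ are taken in the limit

$$
m\gg mv\gg mv^2\gtrsim\Lambda_{\rm QCD},\qquad v\sim\alpha_s(mv). \tag{2}
$$

Let $\mathbf p$ be the momentum of ${\cal B}_2$ in the rest frame of ${\cal B}_1$. For $|\mathbf p|\lesssim mv$ and non-relativistically normalized states, we find

$$
\begin{aligned}
\langle{\cal B}_2|V^0|{\cal B}_1\rangle&=\sqrt N\,C_V(\mu)\,\xi_j(\mu)\,\tilde\psi(\mathbf p)\,\langle{\cal S}_2|{\cal S}_1\rangle,\\
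\langle{\cal B}_2|A^i|{\cal B}_1\rangle&=\sqrt N\,C_A(\mu)\,\xi_j(\mu)\,\tilde\psi(\mathbf p)\,\langle{\cal S}_2|\sigma_1^i|{\cal S}_1\rangle .
\end{aligned}\tag{3}
$$

The relative corrections are $O(v^2)$, up to logarithms. Here $\tilde\psi$ is the Fourier transform of the normalized diquark wave function $\psi(\mathbf r)$, and ${\cal S}_{1,2}$ are three-quark spin functions. The factor $N$ contains a 2 if $Q_1=Q_2$ and another 2 if $q'=q_3$. We derive Eq. (3) by removing one scale at a time.

**Scale $m$.** The leading non-relativistic currents are $q_+'^\dagger Q_1$ and $q_+'^\dagger\sigma^iQ_1$, where $q_+$ denotes the upper components. Their coefficients are those of heavy quark effective theory [14]:

$$
C_V=1+\frac{\alpha_s}{\pi}\Big(\ln\frac{m_1}{\mu}-\frac23\Big),\qquad C_A=1+\frac{\alpha_s}{\pi}\Big(\ln\frac{m_1}{\mu}-\frac43\Big). \tag{4}
$$

Hard exchange with $Q_2$ is suppressed by $\alpha_sv^3$.

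**Scale $mv$.** Exchanges between $Q_1$ and $Q_2$ build the potential, and are contained in $\psi$ together with the radiative corrections to that potential. In Coulomb gauge, the only other one-gluon graph with this scale is Coulomb exchange between $q'$ and $Q_2$. Transverse exchange costs a further power of $v$.

The energy of $q'$ is negligible compared with $1/r$. The graph is therefore the first-order solution of $(-i\boldsymbol\alpha\cdot\nabla-2\alpha_s/3r)q'=0$,

$$
q'(\mathbf r)=\Big(1+\frac{i\alpha_s}{3}\,\frac{\boldsymbol\alpha\cdot\mathbf r}{r}\Big)q'(0). \tag{5}
$$

**Scales below $mv$.** At leading order in the multipole expansion, the heavy pair couples to gluons as a static anti-triplet source, independently of $\mathbf r$ and of the heavy spins [13]. The initial state is a product of $\psi(\mathbf r)$, the heavy spins and a light cloud. The final state is a product of a plane wave for $Q_2$, its spin and another light cloud.

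With the current at the position of $Q_1$, the integral over the position of $Q_2$ gives $\int d^3r\,e^{i\mathbf p\cdot\mathbf r}\psi(\mathbf r)=\tilde\psi(\mathbf p)$. Introduce spinless static color triplets $\phi_{1,2}$ and the operator $O_\alpha=q'^\dagger_{+\alpha}\phi_1$. The Wigner–Eckart theorem leaves one constant for each $j$:

$$
\langle j,\lambda|O_\alpha|\tfrac12,s\rangle=\xi_j\,\langle j\lambda|\tfrac12\alpha,\tfrac12s\rangle . \tag{6}
$$

Thus $q'$ takes over the spin slot of $Q_1$, which gives the spin factors in Eq. (3).

**Absence of $O(v)$ corrections.** These could come from four sources:

- the $1/m_1$ currents, proportional to $\mathbf p/m_1$;
- the second term of Eq. (5);
- the first-order multipole terms in the operator and in the state, proportional to $\mathbf r$;
- the boost of the final cloud, proportional to $\mathbf p/m_2$.

Each is odd in $\mathbf p$ after the Fourier transform. Parity requires the matrix elements of $V^0$ and $A^i$ to be even in $\mathbf p$ at fixed spin labels. All four terms therefore contribute only to $V^i$ and $A^0$, which start at $O(v)$. This establishes Eq. (3).

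For spin projection $+1/2$, the initial spin function is ${\cal S}_1=(2\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow)/\sqrt6$. The overlaps $k_V=\langle{\cal S}_2|{\cal S}_1\rangle$ and $k_A=\langle{\cal S}_2|\sigma_1^z|{\cal S}_1\rangle$ are listed in Table I. For spin-1/2 final states, Eq. (3) reads

$$
f_0=\sqrt N\,k_VC_V\,\xi_j\tilde\psi(\mathbf p),\qquad g_+=g_\perp=\sqrt N\,k_AC_A\,\xi_j\tilde\psi(\mathbf p). \tag{7}
$$

The other three helicity form factors enter the width at $O(v^2)$ and are not determined here.

**Table I.** Spin overlaps.

| Final state | $j$ | ${\cal S}_2$ | $k_V$ | $k_A$ |
|---|---|---|---|---|
| $\Lambda_Q,\Xi_Q$ | 0 | $(\uparrow\uparrow\downarrow-\downarrow\uparrow\uparrow)/\sqrt2$ | $\sqrt3/2$ | $1/\sqrt{12}$ |
| $\Sigma_Q,\Xi_Q',\Omega_Q$ | 1 | $(\uparrow\uparrow\downarrow+\downarrow\uparrow\uparrow-2\uparrow\downarrow\uparrow)/\sqrt6$ | $1/2$ | $5/6$ |
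| $\Sigma_Q^*,\Xi_Q^*,\Omega_Q^*$ | 1 | $(\uparrow\uparrow\downarrow+\uparrow\downarrow\uparrow+\downarrow\uparrow\uparrow)/\sqrt3$ | $0$ | $\sqrt2/3$ |

### B. QCD sum rules

We use the static counterparts of the currents of Ref. [5]. Up to phases they are

$$
J_M=\frac{\epsilon_{abc}}{\sqrt6}\phi_1^a\phi_2^bq_{3+}^c,\qquad J_j=\frac{\epsilon_{abc}}{\sqrt{12}}(q'^{aT}C\Gamma q_3^c)\,\phi_2^b ,
$$

with $\Gamma=\gamma_5$ for $j=0$ and $\Gamma=\gamma_i$ for $j=1$. Place the operators on the Euclidean time axis and remove the Clebsch–Gordan coefficient of Eq. (6):

$$
K_j(\tau_1,\tau_2)=\langle J_j(\tau_2)\,O(0)\,J_M^\dagger(-\tau_1)\rangle=F_MF_j\,\xi_j\,e^{-\bar\Lambda_M\tau_1-\bar\Lambda_j\tau_2}+\cdots . \tag{8}
$$

This is already the Borel-transformed correlator, with Borel parameters $1/\tau_{1,2}$. The two-point functions are $\Pi_{M,j}(\tau)=F_{M,j}^2e^{-\bar\Lambda_{M,j}\tau}+\cdots$, and $\Pi_M$ coincides with that of a static meson.

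We work in Feynman gauge, in $d=4-2\epsilon$ dimensions, with the $\overline{\rm MS}$ scheme and anticommuting $\gamma_5$. Our notation is

$$
a=\frac{C_F\alpha_s}{4\pi},\quad L(t)=\ln\frac{\mu|t|e^{\gamma_E}}2,\quad T=\tau_1+\tau_2,\quad s(t)=\frac1{2\pi^2t^3},\quad\chi=-\frac{\langle\bar qq\rangle}{12}.
$$

We abbreviate $L_1=L(\tau_1)$, $L_2=L(\tau_2)$, $L_T=L(T)$ and $\hat x=\gamma\cdot x$. With $h=2-j$ one has $\gamma_\mu\Gamma\gamma_\mu=-2(h-\epsilon)\Gamma$. We also define $n_j=h^2+2$, so that $n_0=6$ and $n_1=3$.

The gluon propagator $D$ and the quark propagator $S=-\hat\partial D$ satisfy

$$
g^2C_FD(t)=\frac{4a\,e^{2\epsilon L(t)}}{t^2},\qquad\int d^dz\,S(x-z)D(z)=\tfrac12\hat xD(x). \tag{9}
$$

At tree level, $K_j=[s(T)+\chi][s(\tau_2)+\chi]$. The term $\chi s(T)$ comes from the condensate of the produced quark. It drops out of the sum rule of Ref. [5], where a free $Q_1$ gives no singularity in the initial momentum. Once $Q_1$ is bound, it contributes at leading power.

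At $O(\alpha_s)$, label the lines 1 ($Q_1$ followed by $q'$), 2 ($Q_2$) and 3 ($q_3$). Every pair has the color factor $-2/3=-C_F/2$, and every line belongs to two pairs. The relative correction to $K_j$ is therefore

$$
\tfrac a2\,(\delta_{12}+\delta_{23}+\delta_{13}). \tag{10}
$$

Here $a\delta_{ik}$ is the complete correction, including self-energies, for lines $i,k$ coupled to a color singlet.

In $\delta_{12}$ the two static lines cancel for $t<0$. Hence $\delta_{12}$ and $\delta_{23}$ are the corrections to a heavy-light two-point function of length $\tau_2$ and $T$, respectively. For its perturbative and condensate terms they are known [15]:

$$
\delta_{\rm HL}^{(0)}=6L+8+\frac{4\pi^2}3,\qquad\delta^{(3)}_{\rm HL}=6 . \tag{11}
$$

The new quantity is $\delta_{13}$. It belongs to a triangle formed by two heavy-light vertices and the current $\bar q\Gamma q$.

### C. The perturbative contribution

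The result is

$$
K_j^{(0)}=s(T)s(\tau_2)\Big\{1+a\Big[(6-n_j)L_1+n_j(L_2+L_T)+12+\frac{4\pi^2}3\Big]\Big\}. \tag{12}
$$

To derive it, we use the conformal invariance of massless QCD at this order, where the coupling does not yet run [16]. The $SL(2,\mathbb R)$ subgroup that preserves the time axis maps static lines into static lines. It fixes the three-point function up to a constant.

The heavy-light vertices have dimension $d_H=\frac32-3a$, and $\bar q\Gamma q$ has dimension $d_\Gamma=3-(2n_j-6)a$. The triangle is proportional to $\tau_1^{d_\Gamma-2d_H}(\tau_2T)^{-d_\Gamma}$, so

$$
\delta_{13}^{(0)}=(12-2n_j)L_1+(2n_j-6)(L_2+L_T)+{\rm const}. \tag{13}
$$

We fix the constant from the limit $\tau_1\to0$. There the heavy-light vertices fuse into a local operator $\bar qMq$. Write $\gamma_\mu M\gamma_\mu=HM$ and $\gamma_4M\gamma_4=\eta M$. Three types of graph correct the coefficient of this operator. With zero-momentum external quarks they give, in units of $a$,

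$$
\begin{aligned}
\text{static self-energy:}&\quad-4\int_0^{\tau_1}\!dt\,(\tau_1-t)\frac{e^{2\epsilon L(t)}}{t^2}=\frac2\epsilon+4L_1+4,\\
\text{static line to each quark leg:}&\quad2\int_0^{\tau_1}\!dt\,\frac{e^{2\epsilon L(t)}}{t}=\frac1\epsilon+2L_1,\\
\text{leg to leg:}&\quad-\Big(\frac1\epsilon+2L_1\Big)\frac{H^2+2\epsilon\eta H}4 .
\end{aligned}\tag{14}
$$

The last line is the Fourier transform of $H\hat pM\hat p/p^6$. After subtraction of the poles, the sums are

$$
E_{1}=E_{\gamma_5}=6,\qquad E_{\gamma_i}=6L_1+5,\qquad E_{\gamma_5\gamma_4}=6L_1+7,\qquad E_{\gamma_i\gamma_4}=8L_1+4 . \tag{15}
$$

For the perturbative term $M=\Gamma$. Its coefficient multiplies the massless pseudoscalar or vector correlator, whose position-space corrections are $12L+2$ and $3$, respectively [17]. The constant in Eq. (13) is thus $6+2=8$ for $j=0$ and $5+3=8$ for $j=1$. Eqs. (10), (11) and (13) now give Eq. (12).

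### D. The quark condensate contribution

One light line of the triangle is now cut. Let the uncut line run from $0$ to $y=\ell$, and let the cut line join $y$ to the other end $w$ of the static line. Put $x=w/\ell$ and $\bar x=1-x$. By charge conjugation, one calculation covers both condensates:

- for $\langle\bar q_3q_3\rangle$, $\ell=\tau_2$ and $x=-\tau_1/\tau_2$;
- for $\langle\bar q'q'\rangle$, $\ell=T$ and $x=\tau_1/T$.

The non-vanishing graphs are listed in Table II, where $L=L(\ell)$, $L_w=L(w)$ and

$$
{\cal L}(x)={\rm Li}_2(x)+\tfrac12\ln|x|\ln\bar x .
$$

**Table II.** Contributions to $\delta_{13}^{(3)}$.

| | Graph | Value |
|---|---|---|
| 1 | self-energy of the uncut line | $-1/\epsilon-2L$ |
| 2 | static self-energy | $2/\epsilon+4L_w+4$ |
| 3 | static line to uncut line | $1/\epsilon+2L_w+2+\frac{2(1-2x)}x\ln\bar x-\frac{2x}{\bar x}\ln\lvert x\rvert+8{\cal L}(x)$ |
| 4 | static line to cut line | $1/\epsilon+2L_w+2\ln\bar x$ |
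| 5 | gluon across the cut | $-4/\epsilon-8(L+\ln\bar x)+2$ |
| 6 | light-light exchange, on the $y$ side of the cut | $h^2(1/\epsilon+2L+1)-3h$ |
| 7 | light-light exchange, on the $w$ side of the cut | $j=0$: $\ 2\ln(x^2/\bar x^2)+\bar x\kappa(x)-2/x$; $\quad j=1$: $\ 2/(3\bar x)-x\kappa(x)/3$ |

**Graphs 2, 4 and 5** follow from Eq. (14), with $M=1$ in graph 5. Graph 4 has a second term, with the gluon on the $y$ side of the cut. By Eq. (9) it equals $-2\int_w^0dt/(t-y)=2\ln\bar x$.

**Graphs 1 and 6** are one-loop integrals. Let $B=\Gamma(\epsilon)\Gamma^2(1-\epsilon)/\Gamma(2-2\epsilon)$. The self-energy is proportional to $-(1-\epsilon)B$, and the vertex requires

$$
\int\frac{d^dk}{(2\pi)^d}\frac{k_\alpha(k+p)_\beta}{k^4(k+p)^2}=\frac{B\,(p^2)^{-\epsilon}}{(4\pi)^{d/2}}\Big(\frac{\delta_{\alpha\beta}}4-\frac{\epsilon\,p_\alpha p_\beta}{2p^2}\Big).
$$

In the Fourier transform of the propagator, $(\mu^2/p^2)^\epsilon$ becomes $(1-\epsilon)e^{2\epsilon L}$. Graph 6 is then $(1/\epsilon+1+2L)(h-\epsilon)(h-2\epsilon)$.

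**Graphs 3 and 7** need three integrals. Set $\ell=1$, $\zeta=z_4+i|\mathbf z|$ and $R_b=|\zeta-b|^2$, and define $[X]=\int d^4z\,X/(R_0^2R_1^2R_x)$. Then

$$
\begin{aligned}
\big[{\rm Re}\,(1-\zeta)\zeta\big]&=\frac{\pi^2}2\kappa(x),\qquad\kappa(x)=-\frac{3-2x}{\bar x^2}\ln x^2-\frac{1+2x}{x^2}\ln\bar x^2,\\
\big[{\rm Re}\,(x-\bar\zeta)(1-\zeta)\zeta\big]&=\pi^2\ln\frac{x^2}{\bar x^2},\qquad\quad\big[\mathbf z^2\big]=\frac{\pi^2}4\Big(\kappa(x)-\frac2{x\bar x}\Big).
\end{aligned}\tag{16}
$$

To prove these, put $P(\zeta)=\zeta(\zeta-1)(\zeta-x)$ and write $d^4z=-\frac\pi2(\zeta-\bar\zeta)^2d^2\zeta$ over the whole plane. Partial fractions in $\zeta$ and an integration by parts in $\bar\zeta$ give

$$
\int d^4z\,\frac{u(\bar\zeta)}{P(\zeta)}=\frac{\pi^2}2\sum_{b=0,1,x}\frac{G_b}{P'(b)} . \tag{17}
$$

Here $G_b$ is the value at $t=b$ of the primitive of $(t-b)^2u(t)$ that vanishes at infinity, with each $1/(t-c)$ integrated to $\ln(t-c)^2$. The three values of $P'$ are $x$, $\bar x$ and $-x\bar x$.

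The first integrand in Eq. (16) has $u=-1/[t^2(t-1)^2(t-x)]$, for which

$$
-G_0=\frac1{\bar x}+\frac{\ln x^2}{\bar x^2},\qquad-G_1=\frac1x+\frac{\ln\bar x^2}{x^2},\qquad-G_x=2+(1-2x)\ln\frac{x^2}{\bar x^2}.
$$

The second has $u=1/[t^2(t-1)^2]$, for which $G_0=1$, $G_1=-1$ and $G_x=1-2x-2x\bar x\ln(x^2/\bar x^2)$.

For the third, use $2\mathbf z^2={\rm Re}\,(1-\zeta)\zeta-(y-z)\cdot z$. The last term is proportional to $\partial R_1^{-1}\cdot\partial R_0^{-1}$, and Green's identity gives $[(y-z)\cdot z]=\pi^2/(x\bar x)$.

In graph 3, the angular average of $(\hat y-\hat z)\gamma_4\hat z$ is $\gamma_4\,{\rm Re}\,(1-\zeta)\zeta$. The graph therefore equals $\int_0^x\kappa(t)\,dt$. By Eq. (9), the singular part $2/t$ of $\kappa$ is replaced by $2e^{2\epsilon L(t)}/t$ in $d$ dimensions. Integration gives the entry in Table II.

In graph 7, the gluon vertex on the cut line is integrated with Eq. (9). The remaining numerator $(\hat w-\hat z)\gamma_\mu\Gamma(\hat y-\hat z)\gamma_\mu\hat z$ averages to $\Gamma\gamma_4{\cal N}_j$, with

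$$
{\cal N}_0=-2\,{\rm Re}\,(x-\bar\zeta)(1-\zeta)\zeta-4\bar x\,\mathbf z^2,\qquad{\cal N}_1=\tfrac43x\,\mathbf z^2 .
$$

The graph equals $-[{\cal N}_j]/\pi^2$.

The poles in Table II add up to $(h^2-1)/\epsilon$, as the renormalization of the three vertices and of the condensate requires. The finite part is $\delta_{13}^{(3)}=(2n_j-6)L+6+2\Phi_j(x)$, where

$$
\begin{aligned}
\Phi_0&=4{\cal L}(x)+\frac{3-5x}{\bar x}\ln|x|-\Big(5+\frac1{x^2}\Big)\ln\bar x-\frac1x,\\
\Phi_1&=4{\cal L}(x)+\Big(4+\frac{x^2}{3\bar x^2}\Big)\ln|x|+\frac{4-13x}{3x}\ln\bar x+\frac1{3\bar x}.
\end{aligned}\tag{18}
$$

Inserting this in Eq. (10), and summing over the two choices of $(\ell,x)$, we obtain

$$
K_j^{(3)}=\chi\sum_{(\ell,x)}s(\ell)\Big\{1+a\Big[n_jL(\ell)+10+\frac{2\pi^2}3+\Phi_j(x)\Big]\Big\}. \tag{19}
$$

Four checks are available.

- **Two-point function.** Graphs 1–3 at $x=1$, with $-2\ln\bar x\to1/\epsilon+2L$, reproduce $\delta_{\rm HL}^{(0)}$. The value $E_1=6$ reproduces $\delta_{\rm HL}^{(3)}$.
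- **The limit $\tau_1\to\infty$.** The current and the weak vertex fuse, with the same coefficient in the perturbative and condensate terms. Since $\Phi_j(-\infty)=-2\pi^2/3$, the correction to this coefficient is $(2n_j-6)L_2-4\pi^2/3$. Adding $\delta^{(0)}_{\rm HL}$ gives the constant 8 in Eq. (13) again, for both $j$.
- **The limit $x\to0$ for $j=0$.** Eq. (18) gives $\delta_{13}^{(3)}\to6L_w+7=E_{\gamma_5\gamma_4}$. This is required, because a Ward identity protects the axial-pseudoscalar correlator from corrections [18].
- **The limit $x\to0$ for $j=1$.** Eq. (18) gives $E_{\gamma_i\gamma_4}-8L$. The term $-8L$ is the Fourier transform of the known correction $4[\ln(p^2/\mu^2)-1]$ to the vector-tensor correlator [18].

### E. Mixed and gluon-gluon condensate contributions

Choose the fixed-point gauge centered at the final vertex. The static lines then decouple, and both light propagators end at the gauge origin. A massless propagator of this kind has no $\langle G^2\rangle$ term. Its term linear in the field multiplies $s(\ell)$ by $1+\ell^2g\boldsymbol\sigma\cdot\mathbf B/4$.

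The complete dimension-four term thus has one field on each light line. We use $\langle g^2B_i^aB_k^b\rangle=\pi^2G\,\delta_{ik}\delta^{ab}/24$, with $G=\langle\alpha_sG^2/\pi\rangle$. The color factor is $-2/3$, and $\boldsymbol\sigma'\cdot\boldsymbol\sigma_3=-3c_j$ with $c_0=1$ and $c_1=-1/3$.

At dimension five, a cut line of length $\ell'=\bar x\ell$ gives $\chi(1-m_0^2\ell'^2/16)$, where $m_0^2=\langle\bar qg\sigma Gq\rangle/\langle\bar qq\rangle$. A field emitted by the uncut line acts on the cut line as $gB_i^a\to m_0^2\sigma_iT^a/16$. With vacuum saturation at dimension six, we find

$$
K_j^{(4)}=\frac{c_jG}{768\pi^2T\tau_2},\qquad K_j^{(5)}=-\frac{\chi m_0^2}{16}\sum_{(\ell,x)}s(\ell)\Big(\ell'^2-\frac{c_j}2\ell^2\Big),\qquad K_j^{(6)}=\chi^2 . \tag{20}
$$

### F. The sum rule

As for the Isgur–Wise function [19], we set $\tau_1=\tau_2=\tau/2$ and apply duality in the mean $\omega$ of the initial and final energies. Then $x=-1$ or $1/2$, and ${\cal L}=\mp\pi^2/12$. Write $K_j=\int d\omega\,\rho^K_je^{-\omega\tau}$ and $l_\omega=\ln(\mu/2\omega)$. Eqs. (12), (19) and (20) give

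$$
\begin{aligned}
\rho_j^K={}&\frac{\omega^5}{60\pi^4}\Big\{1+a\Big[(6+n_j)\Big(l_\omega+\frac{137}{60}\Big)+12+\frac{4\pi^2}3-6\ln2\Big]\Big\}\\
&+\frac{9\chi\omega^2}{4\pi^2}\Big\{1+a\Big[n_j\Big(l_\omega+\frac32\Big)+b_j\Big]\Big\}+\frac{c_jG\omega}{384\pi^2}-\frac{(33-6c_j)\chi m_0^2}{128\pi^2}+\chi^2\delta(\omega),
\end{aligned}\tag{21}
$$

with

$$
b_0=\frac{32}3+\frac{11\pi^2}{27}-\frac{88}9\ln2,\qquad b_1=\frac{92}9+\frac{11\pi^2}{27}-8\ln2 .
$$

Let "pole" denote an integral cut off at its continuum threshold. The residues and binding energies cancel in the ratio

$$
\xi_j(\mu)=\frac{K_j^{\rm pole}}{\big(\Pi_M^{\rm pole}\,\Pi_j^{\rm pole}\big)^{1/2}} . \tag{22}
$$

In our normalization, the known two-point densities [15,20] are

$$
\begin{aligned}
\rho_M&=\frac{\omega^2}{4\pi^2}\Big[1+a\Big(6l_\omega+17+\frac{4\pi^2}3\Big)\Big]+\chi(1+6a)\delta(\omega)-\frac{\chi m_0^2}{16}\delta''(\omega),\\
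\rho_j&=\frac{\omega^5}{240\pi^4}\Big\{1+a\Big[2n_j\Big(l_\omega+\frac{137}{60}\Big)+9+\frac j2+\frac{4\pi^2}3\Big]\Big\}+\frac{c_jG\omega}{384\pi^2}+2\chi^2\delta(\omega).
\end{aligned}\tag{23}
$$

Applying Eq. (10) to the baryon two-point function reproduces the three-loop result of Ref. [20] contained in $\rho_j$.

The terms calculated at NLO give $d\ln\xi_j/d\ln\mu=(6+n_j-3-n_j)a=\alpha_s/\pi$. This cancels the scale dependence of Eq. (4).

## III. Numerical Results

We take the condensates of Ref. [5]: $\langle\bar qq\rangle=-(0.24\ {\rm GeV})^3$, $m_0^2=0.8\ {\rm GeV}^2$ and $G=0.012\ {\rm GeV}^4$. We set $\mu=1$ GeV, $a=0.05$ (that is, $\alpha_s=0.47$) and $\tau=2\ {\rm GeV}^{-1}$.

The two-point thresholds lie about 0.45 GeV above the ground states. The three-point threshold is fixed by requiring its mean energy to be $(\bar\Lambda_M+\bar\Lambda_j)/2$, which makes Eq. (22) stationary in $\tau$. The integrals are incomplete gamma functions and their derivatives. Their values, evaluated by hand, are given in Table III.

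**Table III.** Pole contributions, in $10^{-3}\,{\rm GeV}^3$ for $\Pi_M$ and in $10^{-6}\,{\rm GeV}^6$ otherwise. Thresholds and mean energies are in GeV.

| | Threshold | dim-0 | dim-3 | dim-4 | dim-5 | dim-6 | Total | Total at $a=0$ | $\langle\omega\rangle$ |
|---|---|---|---|---|---|---|---|---|---|
| $\Pi_M$ | 1.0 | 5.01 | 1.50 | – | −0.23 | – | 6.28 | 2.97 | 0.56 |
| $\Pi_0$ | 1.3 | 11.98 | – | 0.58 | – | 2.65 | 15.2 | 7.17 | 0.85 |
| $\Pi_1$ | 1.5 | 17.25 | – | −0.21 | – | 2.65 | 19.7 | 9.17 | 1.04 |
| $K_0$ | 0.94 | 12.8 | 34.4 | 0.44 | −8.3 | 1.33 | 40.6 | 16.6 | 0.70 |
| $K_1$ | 1.02 | 16.5 | 35.7 | −0.16 | −11.1 | 1.33 | 42.3 | 17.8 | 0.79 |

The splittings $\bar\Lambda_j-\bar\Lambda_M=0.29$ and $0.48$ GeV are close to the values $0.31$ and $0.51$ GeV from the spin-averaged bottom hadron masses. Eq. (22) gives

$$
\xi_0(1\ {\rm GeV})=(0.13\pm0.04)\ {\rm GeV}^{3/2},\qquad\xi_1(1\ {\rm GeV})=(0.12\pm0.04)\ {\rm GeV}^{3/2}. \tag{24}
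$$

The radiative corrections more than double each correlator, but largely cancel in the ratio. At fixed thresholds they raise $\xi_0$ by 16% and $\xi_1$ by 12%.

### A. Uncertainties

Lowering all two-point thresholds by 0.1 GeV, and readjusting the three-point ones, gives $\xi_0=0.11$ and $\xi_1=0.10\ {\rm GeV}^{3/2}$.

The pole part of $K_0$ is only about 5% of the full correlator, so the numbers rely heavily on duality. At tree level, a rectangular duality region changes $\xi_0$ from 0.11 to 0.09 ${\rm GeV}^{3/2}$. We therefore add 25% in quadrature to the threshold error. The errors in Eq. (24) are these estimates. They do not affect the analytic results (12), (19) and (20).

Corrections to the limit (2) are not included. Potential models give $\langle r^2\rangle^{1/2}\simeq0.33$ fm for the $bb$ diquark [9]. For $\Lambda_{\rm QCD}\simeq0.4$ GeV this means $\Lambda_{\rm QCD}^2\langle r^2\rangle\simeq0.5$, so the corrections may be sizable even for $\Xi_{bb}$. They are larger for the form factors at zero recoil, which weight $r$ with $\psi$, than for the widths, which weight it with $|\psi|^2$.

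## IV. Phenomenological Applications

### A. Semi-leptonic decays

The Coulomb wave function falls as $\tilde\psi\sim|\mathbf p|^{-4}$. Hard-gluon exchange gives an amplitude of the same order as this tail at $|\mathbf p|\sim m$, so that region contributes only $O(v^5)$ to the width.

In the dominant region $|\mathbf p|\lesssim mv$, the lepton pair has $q\simeq(\Delta,\mathbf 0)$. With $z_l=m_l^2/\Delta^2$, the lepton tensor integrated over its phase space is

$$
{\cal T}^{00}=\frac{\Delta^2}{2\pi}(1-z_l)^2z_l,\qquad{\cal T}^{ik}=\frac{\Delta^2}{6\pi}(1-z_l)^2(2+z_l)\,\delta^{ik}.
$$

The width is $\frac12G_F^2|V_{\rm CKM}|^2\int d^3p\,(2\pi)^{-3}$ times the contraction of ${\cal T}$ with the squared hadronic amplitude. Terms linear in $v$ are odd in $\mathbf p$ and integrate to zero. The spin sums give $k_V^2$ for $V^0$ and $3k_A^2$ for $A^i$.

The remaining integral is the norm $\int d^3p\,|\tilde\psi|^2/(2\pi)^3=1$. Hence

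$$
\Gamma=\frac{G_F^2|V_{\rm CKM}|^2\Delta^2}{4\pi}\,N\,\xi_j^2\,(1-z_l)^2\Big[(2+z_l)k_A^2C_A^2+z_l\,k_V^2C_V^2\Big]\,\big[1+O(v^2)\big]. \tag{25}
$$

In the limit (2), this covers all heavy-to-light channels of Ref. [5] and their spin-3/2 partners.

For $\Xi_{bb}$ we use $M_1=10.143$ GeV and $|V_{ub}|=0.00357$, as in Ref. [5]. The final masses are 5.620, 5.814 and 5.833 GeV. Summing the leading logarithm in Eq. (4), with $\alpha_s(m_b)=0.22$, gives

$$
C_A(1\ {\rm GeV})=\Big[\frac{\alpha_s(1\ {\rm GeV})}{\alpha_s(m_b)}\Big]^{6/25}\Big[1-\frac{4\alpha_s(m_b)}{3\pi}\Big]=1.09 .
$$

**Table IV.** Widths for $l=e,\mu$, in $10^{-17}$ GeV. Our errors come from Eq. (24) and exclude power corrections.

| Channel | This work | Leading-order sum rules [5] | Light-front model [2] |
|---|---|---|---|
| $\Xi_{bb}^-\to\Lambda_b^0l^-\bar\nu$ | $1.9\pm1.1$ | $2.19\pm1.62$ | 1.58 |
| $\Xi_{bb}^-\to\Sigma_b^0l^-\bar\nu$ | $12\pm7$ | $5.85\pm5.09$ | 3.33 |
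| $\Xi_{bb}^-\to\Sigma_b^{*0}l^-\bar\nu$ | $3.9\pm2.3$ | – | – |

We add three remarks.

- The ratio $\Gamma(\Sigma_b^*)/\Gamma(\Sigma_b)=\frac8{25}(\Delta_{\Sigma_b^*}/\Delta_{\Sigma_b})^2$ requires no sum rule input.
- Eq. (7) gives $g_\perp/f_0=\frac13C_A/C_V$ for the anti-triplet and $\frac53C_A/C_V$ for the sextet. The factors $1/3$ and $5/3$ are those of spin symmetry [3]. The fits of Ref. [5] have the opposite sign: for $\Xi_{bb}\to\Lambda_b$ at zero recoil they give $f_0\simeq-0.02$ and $g_\perp\simeq+0.014$. This sign cancels in the widths but reverses the lepton forward-backward asymmetry.
- Eq. (3) concentrates the rate near zero recoil. The $b\to u$ form factors of Ref. [5] reach this region only by extrapolation from $q^2<5\ {\rm GeV}^2$ to about $20\ {\rm GeV}^2$.

## V. Conclusions

We have extended the sum rules for doubly-heavy to singly-heavy baryon transitions to NLO in the heavy-quark limit, with the Coulomb exchanges summed to all orders. The $O(\alpha_s)$ corrections to the two dominant terms of the operator product expansion are given in closed form and pass independent checks. At this accuracy all widths are determined by two constants, without a diquark wave function or an extrapolation in $q^2$. The heavy quark mass, which dominates the error in Ref. [5], is absent from the sum rule.

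Two problems remain open.

- The diquark-size and $1/m$ corrections have to be calculated before the results can be applied to charm, or to $\Xi_{bb}$ with a controlled total error.
- The values of $\xi_{0,1}$ are limited by duality. Eq. (8) involves only static sources and could be evaluated on the lattice, with Eqs. (12) and (19) describing its short-distance behavior.
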